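# A short proof of the formula for the ν-invariant of a Calabi–Yau link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvo-Andrade, Rodríguez Díaz and Sá Earp expressed the Crowley–Nordström invariant of a circle-invariant $G_2$-structure on a Calabi–Yau link through the Milnor number and the signature, and showed that it is odd. We give a short, elementary proof. Counting zeros on finite quotients shows that all invariant structures with the same orientation are homotopic, and the parity comes from one determinant. No orbifolds, Sasakian geometry or Hodge theory are used.

## 1. The theorem

Let $w_0,\dots,w_4$ be positive integers, and let $\mathbb C^*$ act on $\mathbb C^5$ by $\lambda\cdot z=(\lambda^{w_0}z_0,\dots,\lambda^{w_4}z_4)$. Let $f$ be a polynomial with an isolated critical point at $0$ such that
$$f(\lambda\cdot z)=\lambda^d f(z),\qquad d=w_0+\dots+w_4 .$$
Let $B$ be a closed ball centred at $0$ and let $S=\partial B$. The *Calabi–Yau link* $K=f^{-1}(0)\cap S$ is a closed 7-manifold on which $S^1\subset\mathbb C^*$ acts. Orient it as the boundary of $f^{-1}(0)\cap B$. Put
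$$\mu=\prod_{i=0}^4\Big(\frac d{w_i}-1\Big),$$
and let $\sigma=\mu_+-\mu_-$ be the signature of the intersection form of the complex 4-fold $f^{-1}(1)$.

**Theorem** ([CRS, Theorem 2]). *Every $S^1$-invariant $G_2$-structure $\varphi$ on the oriented manifold $K$ satisfies*
$$\nu(\varphi)\equiv 1+\mu-3\sigma \pmod{48},$$
*and the integer $1+\mu-3\sigma$ is odd.*

As in [CN], a $G_2$-structure on an oriented manifold is understood to induce the given orientation. This convention is implicit in [CRS]. The 3-form $-\varphi$ induces the opposite orientation, and $\nu(-\varphi)=-\nu(\varphi)$ [CN, Theorem 1.3]. So the theorem determines $\nu$ for invariant structures of either orientation.

### The previous proof

This is the main topological result of [CRS], whose authors credit contributions by Oliveira and Nordström. It is independent of the gauge theory in that paper. Aggarwal et al. [A+] evaluated the formula for 7549 weight systems. Hirst, Sá Earp and Silva [HSS] showed that its right-hand side depends only on the weights. Both papers take the formula from [CRS], and I know of no other proof.

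The proof in [CRS] has three parts.

1. **Comparison.** Invariant $G_2$-structures are viewed as $SU(3)$-structures on $K/S^1$ and compared by a dimension count for 6-manifolds. In general $K/S^1$ is an orbifold, so this needs a further argument along the singular strata, which is not given.
2. **Coboundary.** The Milnor fibre is used as a coboundary, with an $SU(4)$-structure described as $S^1$-invariant. This also needs a further argument. The circle does not preserve the Milnor fibre, and the 4-form used has a pole along $K$.
3. **Parity.** This is deduced from two further theorems. One is that $\nu$ is congruent mod 2 to the rational semi-characteristic [CN, Theorem 1.3]. The other is that $b_3(K)$ is even [BG, Theorem 9.3.2], a property of Sasakian manifolds whose standard proof is Hodge-theoretic.

### What is new

The contribution is the proof. It keeps from [CRS] the idea of comparing $\varphi$ with the boundary structure of the Milnor fibre.

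1. We divide by the free actions of $\mathbb Z_p\subset S^1$ for large primes $p$, instead of by $S^1$. The difference of two invariant structures is then an integer divisible by every large prime, so it is zero. No singular space occurs.
2. We put the $SU(4)$-structure on the bundle $\ker df$, which the circle does preserve. One form then serves both the link and the Milnor fibre.
3. We get the parity by computing the determinant of the monodromy in two ways. This replaces both theorems in part 3 by Alexander duality and linear algebra.

Passing to large cyclic subgroups is a familiar device for showing that characteristic numbers vanish when a circle acts without fixed points. The identities (2) below are classical in knot theory [L, D], and we prove them here.

## 2. Background

Besides Ehresmann's fibration theorem and Alexander duality, we use three standard facts. All three also underlie the proof in [CRS].

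**(A) The definition of $\nu$** [CN, Definition 1.2, Theorem 1.3, §2.1]. A $\mathrm{Spin}(7)$-form $\Psi$ on an 8-manifold induces the $G_2$-structure $\iota_n\Psi$ on a hypersurface with unit normal $n$. If $\varphi$ is induced in this way on the boundary of a compact manifold $W$, with $n$ pointing outwards, then
$$\nu(\varphi)=\chi(W)-3\sigma(W)\bmod 48 .$$
This residue is invariant under diffeomorphisms and under homotopies of $\varphi$.

**(B) The difference of two $G_2$-structures** [CN, Lemma 1.4, §§2.2 and 3.1]. A $G_2$-structure determines a spin structure and, up to sign, a unit section of the rank 8 spinor bundle. Suppose $\varphi,\varphi'$ induce the same spin structure on a closed connected oriented 7-manifold $M$. Join their spinors by a section over $M\times[0,1]$ that is transverse to zero. The signed number of zeros is an integer $D(\varphi,\varphi')$ that depends only on $\varphi$ and $\varphi'$. It vanishes if and only if they are homotopic.

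**(C) The Milnor fibre** [M, Theorems 5.2, 6.5, 7.2], [MO, Theorem 1]. The link $K$ is simply connected. The 8-manifold
$$P=\{u\in S: f(u)\in\mathbb R_{>0}\}$$
is homotopy equivalent to a wedge of $\mu$ four-spheres.

**Set-up.** The critical set of $f$ is $\mathbb C^*$-invariant and $0$ is isolated in it, so $df\ne0$ away from $0$. Each orbit of $\mathbb R_{>0}$ in $\mathbb C^5\setminus0$ crosses $S$ exactly once, transversely. In particular, the radius of $S$ is irrelevant.

Along $K$ the orbit direction lies in $\ker df$, so $0$ is a regular value of $f|_S$. By Ehresmann's theorem, $f|_S$ is a trivial bundle over a small open disc around $0$. Fix $\varepsilon>0$ in that disc, and put
$$K_t=f^{-1}(t)\cap S\quad(0\le t\le\varepsilon),\qquad W=f^{-1}(\varepsilon)\cap B .$$
The $K_t$ form a product family joining $K_0=K$ to $K_\varepsilon=\partial W$. Also $\overline P=P\cup K$ is a compact manifold with boundary $K$.

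For each $c>0$, projection along the $\mathbb R_{>0}$-orbits is a diffeomorphism $f^{-1}(c)\to P$, with inverse $u\mapsto (c/f(u))^{1/d}\cdot u$. We use these maps to give $P$ the complex orientation. For $c=\varepsilon$ the projection takes $W$ onto $\{u\in P:f(u)\ge\varepsilon\}$. Thus $f^{-1}(1)\cong P$ is $W$ with an open collar attached, and by (C),
$$\chi(W)=1+\mu,\qquad \sigma(W)=\sigma. \tag{1}$$

## 3. Proof of the theorem

### Step 1. Any two invariant structures are homotopic

Let $\varphi,\varphi'$ be invariant $G_2$-structures on the oriented manifold $K$. Let $p$ be an odd prime that divides no $w_i$. Then $\mathbb Z_p\subset S^1$ acts freely on $K$. So $\varphi,\varphi'$ descend to $G_2$-structures $\bar\varphi,\bar\varphi'$ on the oriented manifold $K/\mathbb Z_p$. These induce the same spin structure, because $K$ is simply connected and hence
$$H^1(K/\mathbb Z_p;\mathbb Z_2)=\operatorname{Hom}(\mathbb Z_p,\mathbb Z_2)=0 .$$

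Choose a section that computes $D(\bar\varphi,\bar\varphi')$ and pull it back to $K\times[0,1]$. Each zero lifts to $p$ zeros of the same sign, so
$$D(\varphi,\varphi')=p\,D(\bar\varphi,\bar\varphi').$$
The integer $D(\varphi,\varphi')$ is therefore divisible by infinitely many primes, so it is zero. By (B), $\varphi$ and $\varphi'$ are homotopic.

### Step 2. One invariant structure has $\nu=1+\mu-3\sigma$

Consider the Hermitian bundle $E=\ker df$ of rank 4 over $\mathbb C^5\setminus0$. Let $N$ be the unit vector field orthogonal to $E$ with $df(N)\in\mathbb R_{>0}$. The standard Kähler form $\omega$ and the complex volume form
$$\Omega(v_1,v_2,v_3,v_4)=\det(N,v_1,v_2,v_3,v_4)$$
define an $SU(4)$-structure on $E$. So $\Psi=\frac12\omega^2+\operatorname{Re}\Omega$ is a $\mathrm{Spin}(7)$-form on $E$ that induces the complex orientation.

An element $\lambda\in S^1$ acts by a unitary matrix $A$ with $f\circ A=\lambda^df$. Hence $AE_z=E_{Az}$ and $N_{Az}=\lambda^{-d}AN_z$, which gives
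$$A^*\Omega=\lambda^{-d}\det(A)\,\Omega=\lambda^{w_0+\dots+w_4-d}\,\Omega=\Omega .$$
Thus $\Psi$ is $S^1$-invariant.

The bundle $E$ is the tangent bundle of the level sets of $f$. Let $n$ be the outward unit normal of $K_t$ in $f^{-1}(t)$. Then
$$\varphi_t=(\iota_n\Psi)|_{K_t},\qquad 0\le t\le\varepsilon,$$
is a continuous family of $G_2$-structures. The structure $\varphi_0$ is invariant and induces the given orientation of $K$. The structure $\varphi_\varepsilon$ bounds $(W,\Psi)$. By Step 1, (A) and (1), every invariant $\varphi$ satisfies
$$\nu(\varphi)=\nu(\varphi_0)=\nu(\varphi_\varepsilon)\equiv1+\mu-3\sigma\pmod{48}.$$

### Step 3. The integer $1+\mu-3\sigma$ is odd

Let $Q$ be the intersection form on $H=H_4(P;\mathbb R)\cong\mathbb R^\mu$. Since $\sigma\equiv\operatorname{rank}Q\pmod 2$, we must show that $\operatorname{rank}Q\equiv\mu\pmod 2$.

Define rotations of $S$ by $\rho_t(u)=e^{it/d}\cdot u$, so that $f\circ\rho_t=e^{it}f$. The map $\rho_{-2\pi}$ preserves $P$. It induces an automorphism $h$ of $H$ with $h^d=1$.

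The map $(t,u)\mapsto\rho_t(u)$ is a diffeomorphism $(0,2\pi)\times P\to S\setminus\overline P$. By Alexander duality, the linking form
$$L(a,b)=\operatorname{lk}(a,\rho_tb),\qquad 0<t<2\pi,$$
is therefore nondegenerate on $H$. It does not depend on $t$. We compute $\operatorname{lk}(a,\rho_{-1}b)$ in three ways.

- It equals $L(a,hb)$, because $\rho_{-1}=\rho_{2\pi-1}\,\rho_{-2\pi}$.
- It equals $\operatorname{lk}(\rho_1a,b)=-L(b,a)$, because $\rho_1$ preserves orientation and linking of 4-cycles in $S^9$ is skew-symmetric.
- It equals $L(a,b)\pm Q(a,b)$, with a sign fixed by orientation conventions. Indeed, the 5-chain swept out by $\rho_tb$ for $-1\le t\le1$ has boundary $\rho_1b-\rho_{-1}b$. It crosses $P$ only at $t=0$, transversely and along $b$. So its intersection number with $a$ is $\pm Q(a,b)$.

In matrix notation,
$$Lh=-L^{T}=L\pm Q. \tag{2}$$
Since $L$ is invertible, it follows that
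$$\det h=(-1)^\mu,\qquad \operatorname{rank}Q=\operatorname{rank}(h-1).$$

The real matrix $h$ has finite order, so it is diagonalisable over $\mathbb C$. It therefore has exactly $\operatorname{rank}(h-1)$ eigenvalues different from $1$, counted with multiplicity. These consist of copies of $-1$ and of conjugate pairs with product $1$. Hence
$$(-1)^{\operatorname{rank}Q}=(-1)^{\operatorname{rank}(h-1)}=\det h=(-1)^\mu .$$
This proves the theorem. $\blacksquare$

## 4. Complements

These remarks are not needed for the proof.

**The contact Calabi–Yau structure.** The structure $\varphi=\theta\wedge d\theta+\operatorname{Im}\epsilon$ studied in [CRS] is invariant and induces the orientation $\theta\wedge(d\theta)^3$. We check that this is the orientation used above.

Rescaling $\theta$ by a nonzero real constant does not change the sign of $\theta\wedge(d\theta)^3$. So we may assume $\theta(R)=1$, where $R$ generates the circle action. The integral $\int_K\theta\wedge(d\theta)^3$ is the same for all invariant 1-forms with $\theta(R)=1$. Indeed, its variation is $4\int_K\dot\theta\wedge(d\theta)^3$, and a 7-form annihilated by $\iota_R$ is zero. One such 1-form is $\alpha/\alpha(R)$, where $\alpha=\sum_j(x_j\,dy_j-y_j\,dx_j)$ is the standard contact form. For this form the integral is positive.

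For the Fermat quintic, $\mu=1024$ and $\sigma=340$ [CRS], so the theorem gives $\nu=5$.

**Other manifolds.** A circle action without fixed points on a closed manifold has finitely many isotropy groups, all finite. So $\mathbb Z_p$ acts freely for all large primes $p$, and Step 1 proves the following.

*On a closed, simply connected, oriented 7-manifold, any two $G_2$-structures invariant under the same fixed-point-free circle action are homotopic.*

Aleshin [Al, §3.1] proves an analogous statement for homogeneous structures by a different method.

**Other links.** The condition $d=\sum w_i$ was used only to make $\Psi$ invariant. So the link of any weighted homogeneous isolated singularity in $\mathbb C^5$ has a $G_2$-structure $\varphi_0$ with odd $\nu$. Since $\nu(\varphi')-\nu(\varphi)\equiv2D(\varphi,\varphi')$ [CN, Proposition 1.6], every $G_2$-structure on such a link has odd $\nu$. This recovers the general parity statement of [CRS, §3.2].

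## References

[A+] D. Aggarwal, Y.-H. He, E. Heyes, E. Hirst, H. N. Sá Earp, T. S. R. Silva, *Machine learning Sasakian and $G_2$ topology on contact Calabi–Yau 7-manifolds*, arXiv:2310.03064.

[Al] A. Aleshin, *The Crowley–Nordström invariants of $G_2$-structures on Aloff–Wallach spaces*, arXiv:2604.04605.

[BG] C. P. Boyer, K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

[CN] D. Crowley, J. Nordström, *New invariants of $G_2$-structures*, Geom. Topol. 19 (2015), 2949–2992.

[CRS] O. Calvo-Andrade, L. O. Rodríguez Díaz, H. N. Sá Earp, *Gauge theory and $G_2$-geometry on Calabi–Yau links*, arXiv:1606.09271.

[D] A. H. Durfee, *Fibered knots and algebraic singularities*, Topology 13 (1974), 47–59.

[HSS] E. Hirst, H. N. Sá Earp, T. S. R. Silva, *Sasakian Hodge numbers of Calabi–Yau links*, arXiv:2611.17419.

[L] J. Levine, *Polynomial invariants of knots of codimension two*, Ann. of Math. 84 (1966), 537–554.

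[M] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton University Press, 1968.

[MO] J. Milnor, P. Orlik, *Isolated singularities defined by weighted homogeneous polynomials*, Topology 9 (1970), 385–393.
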